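\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\NA}{NA}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Subspaces of norm attaining functionals and the RNP]{On linear subspaces of norm attaining functionals and the Radon-Nikod\'ym property}
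\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an infinite-dimensional Banach space has the Radon-Nikod\'ym property if and only if, in every equivalent norm, each norm attaining functional lies in a two-dimensional subspace of norm attaining functionals. In that case it lies in such a subspace of dimension continuum. The main result behind this is a simultaneous perturbation principle: in a space with the Radon-Nikod\'ym property, a generic translation makes all the members of a given $\sigma$-compact set of functionals attain their norms at once, and a generic operator into a finite-dimensional space maps the unit ball onto a closed set. In particular, these spaces have proximinal subspaces of every finite codimension. Thus the questions of Singer and Godefroy, which were answered negatively in general by Read and Rmoutil, have a positive answer in every space with the Radon-Nikod\'ym property, for instance in every renorming of $\ell_1$ or of James' space. The space may be real or complex and need not be separable.
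\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\KK$ stands for $\R$ or $\C$ and $X$ is a Banach space over $\KK$, with closed unit ball $B_X$, unit sphere $S_X$ and dual $X^*$. The symbols $\Lin(X,Y)$ and $\K(X,Y)$ denote the spaces of bounded and of compact operators. The set of those $T\in\Lin(X,Y)$ for which $\|Tx\|=\|T\|$ at some $x\in B_X$ is $\NA(X,Y)$, and $\NA(X)=\NA(X,\KK)$. A closed subspace of $X$ is \emph{proximinal} when it contains a nearest point to each element of $X$. We abbreviate Radon-Nikod\'ym property to RNP.

G.~Choi, Y.~S.~Choi, M.~Jung and M.~Mart\'in \cite{CCJM} call an operator $T$ \emph{quasi norm attaining} when $\overline{T(B_X)}$ contains a vector of norm $\|T\|$. They use this notion to characterize the RNP, extending work of J.~Bourgain \cite{Bou77} and R.~Huff \cite{Huff}. Compact operators are always quasi norm attaining, so for them the only obstacle to norm attainment is that $T(B_X)$ need not be closed. It is shown in \cite[\S4]{CCJM} that the two kinds of attainment agree for all operators on $X$ exactly when $X$ is reflexive. By \cite[\S5]{CCJM}, they agree for an individual operator if it has closed range and proximinal kernel, or if the annihilator of its kernel lies in $\NA(X)$. For operators of finite rank these conditions are related as follows.

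\begin{remark}\label{rem:basic}
{\slshape Let $T$ be an operator from $X$ onto a finite-dimensional space $E$. Then $T(B_X)$ is closed if and only if $\ker T$ is proximinal, and in this case $(\ker T)^\perp=T^*(E^*)\subseteq\NA(X)$.}

To see this, identify $E$ with $X/\ker T$. The set $T(B_X)$ lies between the open and the closed unit ball of the quotient, and it equals the latter precisely when every coset has an element of least norm. The last assertion holds because $T(B_X)$ is then compact.
\end{remark}

The purpose of this paper is to decide whether the RNP forces the existence of such operators. In rank one the Bishop-Phelps theorem provides them on every Banach space. In rank two we meet two classical questions. I.~Singer \cite{Singer} asked whether every infinite-dimensional Banach space has a proximinal subspace of codimension two. G.~Godefroy \cite{God01} asked whether $\NA(X)$ always contains a two-dimensional subspace; see also \cite{BG}. C.~Read \cite{Read} found a renorming of $c_0$ which answers the first question negatively, and M.~Rmoutil \cite{Rmoutil} proved that the same norm answers the second one. This led to the following terminology.

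\begin{definition}[\cite{KLMW}]
An equivalent norm on $X$ is a \emph{Read norm} if its set of norm attaining functionals contains no two-dimensional subspace.
\end{definition}

V.~Kadets, G.~L\'opez, M.~Mart\'in and D.~Werner \cite{KLMW} constructed Read norms on, among others, all separable spaces containing $c_0$, and an even more extreme example appears in \cite{Martin}. In the opposite direction, subspaces of $\NA(X)$ are easy to find under isometric hypotheses, such as being a dual space or having a monotone basis, but these hypotheses do not survive renorming. To our knowledge, it has been open whether every separable non-reflexive space has a Read norm, and also whether some space with the RNP has one, for example $\ell_1$. Bourgain's theorem \cite{Bou77} that $\NA(X)$ is residual under the RNP does not decide the matter, since a residual set need not contain any segment.

We answer both questions negatively. Moreover, the linear structure of $\NA(X)$ turns out to characterize the RNP (Theorem~\ref{theo:char}):

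\begin{quote}\slshape
An infinite-dimensional Banach space has the RNP if and only if, in every equivalent norm, each norm attaining functional belongs to a two-dimensional subspace of norm attaining functionals. One may replace ``two-dimensional'' by ``of dimension continuum''.
\end{quote}

Section~\ref{sect:slices} contains the preparatory work. We cut the weak$^*$ closure of an RNP set $C$ into convex pieces, each of which is either small or at positive distance from $C$. This idea is due to N.~Ghoussoub and B.~Maurey \cite{GM}, who used it to represent separable RNP sets as weak$^*$-$H_\delta$ sets and to derive optimization principles. We need a version without separability, which we prove in full.

The main result, Theorem~\ref{theo:main}, is in Section~\ref{sect:main}. The Bourgain-Stegall principle \cite{Bou77,Stegall}, on which the main theorem of \cite{CCJM} rests, perturbs one function so that it attains its supremum. In parametric variational principles such as \cite{DP}, the perturbation varies with the parameter. We show that one and the same perturbation can serve a whole $\sigma$-compact family of functionals. The key observation is Lemma~\ref{lem:push}: a convex piece at positive distance from $C$ can be avoided by a compact family of functionals all at once. As applications, a space with the RNP has proximinal subspaces of all finite codimensions (Corollary~\ref{cor:prox}). Also, $\NA(X)$ contains a subspace of dimension continuum, which may be taken dense if $X^*$ is separable (Corollary~\ref{cor:lineable}).

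Section~\ref{sect:negative} gives the converse. Every space without the RNP has an equivalent norm for which, on every line of $X^*$ in a certain direction, almost no functional attains its norm (Theorem~\ref{theo:negative}). Section~\ref{sect:remarks} shows that several features of our statements cannot be improved and lists some open questions.

\section{The weak$^*$ closure of an RNP set: near and far slices}\label{sect:slices}

We regard $X$ as a subspace of $X^{**}$ and write $f(z)$ for the pairing of $f\in X^*$ with $z\in X^{**}$. For a bounded set $A\subseteq X^{**}$, let $\widetilde A$ be its weak$^*$ closure and put
\[
\sigma_A(f)=\sup\{\re f(z)\colon z\in A\}\qquad(f\in X^*),
\]
with $\sigma_\emptyset=-\infty$. If $A\neq\emptyset$, then $\sigma_A=\sigma_{\widetilde A}$ is a Lipschitz function and $\diam\widetilde A=\diam A$. A \emph{slice} of $A$ is a nonempty set of the form $\{z\in A\colon\re f(z)>a\}$ with $f\in X^*$ and $a\in\R$. An \emph{RNP set} is a nonempty closed bounded convex subset of $X$ all of whose nonempty subsets have slices of arbitrarily small diameter. The space $X$ has the RNP if and only if $B_X$ is an RNP set; see \cite{Bourgin,DU}.

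The next lemma is the only point in the proof of the main result where the RNP is used.

\begin{lemma}\label{lem:dichotomy}
Let $C\subseteq X$ be an RNP set, let $L\subseteq X^{**}$ be nonempty, convex and weak$^*$ compact, and let $\eps>0$. Then $L$ has a slice $S$ such that either $\dist(S,C)>0$, or $S\subseteq c+\eps B_{X^{**}}$ for some $c\in C$.
\end{lemma}

\begin{proof}
Assume that every slice of $L$ is at distance zero from $C$. For $\eta>0$ consider the convex set
\[
A_\eta=\{c\in C\colon\dist(c,L)<\eta\}.
\]
By the assumption, $A_\eta\neq\emptyset$ and $\sigma_L\leq\sigma_{A_\eta}$. The Hahn-Banach theorem now gives, for all $x\in X$ and $\eta>0$,
\begin{equation}\label{eq:dist}
\dist(x,A_\eta)=\sup_{f\in B_{X^*}}\bigl(\re f(x)-\sigma_{A_\eta}(f)\bigr)\leq\sup_{f\in B_{X^*}}\bigl(\re f(x)-\sigma_L(f)\bigr)\leq\dist(x,L).
\end{equation}
Starting from any $c_0\in A_\eta$, use \eqref{eq:dist} repeatedly to choose $c_k\in A_{\eta/2^k}$ with $\|c_{k+1}-c_k\|<\eta/2^k$. This sequence converges to a point of $D=C\cap L$ within distance $2\eta$ of $c_0$. Hence $D\neq\emptyset$ and
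\[
\sigma_L(f)\leq\sigma_{A_\eta}(f)\leq\sigma_D(f)+2\eta\|f\|\qquad(f\in X^*,\ \eta>0).
\]
So $\sigma_L=\sigma_D$, that is, $L=\widetilde D$.

As $D\subseteq C$, there is a slice $S_0=\{x\in D\colon\re f(x)>a\}$ of diameter less than $\eps$. The slice $S=\{z\in L\colon\re f(z)>a\}$ lies in the weak$^*$ closure of $S_0$, and therefore in $c+\eps B_{X^{**}}$ for any $c\in S_0$.
\end{proof}

Fix an RNP set $C$ for the rest of the section. For each $n\in\N$ we define a decreasing transfinite sequence of convex weak$^*$ compact sets. Put $L^n_0=\widetilde C$. If $L^n_\alpha\neq\emptyset$, let $S_{(n,\alpha)}$ be a slice of it given by Lemma~\ref{lem:dichotomy} with $\eps=1/n$, and put
\[
L^n_{\alpha+1}=L^n_\alpha\setminus S_{(n,\alpha)}.
\]
At limit ordinals take intersections. Each step removes a nonempty set, so $L^n_\alpha$ is eventually empty. Let $I$ be the set of pairs $(n,\alpha)$ with $L^n_\alpha\neq\emptyset$.

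We call an index $i=(n,\alpha)\in I$ \emph{far} if $\dist(S_i,C)>0$, and we then write $K_i$ for the norm closure of $S_i$. If $S_i=\{z\in L^n_\alpha\colon\re f(z)>a\}$, convexity shows that $K_i=\{z\in L^n_\alpha\colon\re f(z)\geq a\}$. So $K_i$ is a convex weak$^*$ compact subset of $\widetilde C$ with $\dist(K_i,C)>0$. Otherwise we call $i$ \emph{near}, and we fix $c_i\in C$ with $S_i\subseteq c_i+\frac1nB_{X^{**}}$.

The set $I$ may be uncountable, but a separable set of functionals detects only countably many indices. To make this precise, for $f\in X^*$ and $A\subseteq X^*$ put
\[
J(f)=\bigl\{(n,\alpha)\in I\colon\sigma_{L^n_{\alpha+1}}(f)<\sigma_{L^n_\alpha}(f)\bigr\},\qquad J(A)=\bigcup_{f\in A}J(f).
\]

\begin{lemma}\label{lem:countable}
For every $A\subseteq X^*$ we have $J(\overline A)=J(A)$. If $A$ is norm separable, then $J(A)$ is countable.
\end{lemma}

\begin{proof}
For each $i\in I$ the set $\{f\colon i\in J(f)\}$ is norm open, which gives the first assertion. For fixed $f$ and $n$, the open intervals $\bigl(\sigma_{L^n_{\alpha+1}}(f),\sigma_{L^n_\alpha}(f)\bigr)$ with $(n,\alpha)\in J(f)$ are nonempty and pairwise disjoint. So $J(f)$ is countable, and the second assertion follows from the first.
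\end{proof}

Let us call a closed subspace $Z\subseteq X^*$ \emph{saturated} if
\[
\|c_i-c_{i'}\|=\sup_{f\in B_Z}|f(c_i-c_{i'})|\qquad\text{for all near indices }i,i'\in J(Z).
\]

\begin{lemma}\label{lem:alternative}
Let $Z\subseteq X^*$ be saturated and let $z\in\widetilde C$. Then $z$ agrees on $Z$ either with a point of $C$, or with a point of $K_i$ for some far index $i\in J(Z)$.
\end{lemma}

\begin{proof}
Let $\pi\colon X^{**}\longrightarrow Z^*$ be the restriction map, which is weak$^*$-weak$^*$ continuous. Consider the nonempty weak$^*$ compact set $Q=\{z'\in\widetilde C\colon\pi z'=\pi z\}$.

Fix $n\in\N$. By compactness, the least ordinal $\beta$ with $Q\cap L^n_\beta=\emptyset$ is a successor, say $\beta=\alpha+1$. Put $i_n=(n,\alpha)$ and pick $z_n\in Q\cap L^n_\alpha$, so that $z_n\in S_{i_n}$. The point $\pi z$ is not in the convex weak$^*$ compact set $\pi(L^n_{\alpha+1})$. Hence some $f\in Z$ satisfies
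\[
\sigma_{L^n_{\alpha+1}}(f)<\re f(z)=\re f(z_n)\leq\sigma_{L^n_\alpha}(f),
\]
which shows that $i_n\in J(Z)$.

If some $i_n$ is far, then $z_n$ is the required point. Otherwise $\|\pi c_{i_n}-\pi z\|\leq\|c_{i_n}-z_n\|\leq 1/n$ for all $n$. Since $Z$ is saturated, $\|c_{i_n}-c_{i_m}\|\leq1/n+1/m$. Thus $(c_{i_n})$ converges to some $x\in C$, and $\pi x=\pi z$.
\end{proof}

\section{Spaces with the Radon-Nikod\'ym property: a simultaneous perturbation principle}\label{sect:main}

Here is the main result. Compactness of subsets of $X^*$ refers to the norm topology.

\begin{theorem}\label{theo:main}
Let $C$ be an RNP set in a Banach space $X$, let $\Gamma\subseteq X^*$ be $\sigma$-compact, and let $E$ be a separable Banach space. Then the operators $T$ with the following properties form a residual subset of $\K(X,E)$. For every $g\in\Gamma$ and every nonzero $u\in E^*$, writing $f=g+T^*u$,
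\begin{enumerate}
\item[\textup{(i)}] $\re f$ attains its supremum on $C$;
\item[\textup{(ii)}] every $z\in\widetilde C$ with $\re f(z)=\sigma_C(f)$ agrees on $\Gamma\cup T^*(E^*)$ with a point of $C$.
\end{enumerate}
\end{theorem}

Two more ingredients are needed. The first one moves a compact family of functionals away from a far piece. We first choose finitely many points of $C$ which almost maximize the whole family, and only afterwards separate them from the piece. This works because the margin of separation does not depend on the chosen points.

\begin{lemma}\label{lem:push}
Let $C\subseteq X$ be bounded and convex, and let $K\subseteq\widetilde C$ be nonempty, convex and weak$^*$ compact, with $d=\dist(K,C)>0$. Put $\rho(K)=d/(4\diam C)$. Given a relatively compact set $\Lambda\subseteq X^*$ and $\delta>0$, there is $h\in S_{X^*}$ such that
\[
\sigma_C(f+\delta\lambda h)-\sigma_K(f+\delta\lambda h)\geq\frac{\delta d}{8}
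\]
whenever $f\in\Lambda$ and $\lambda\in\KK$ satisfies $|\lambda-1|\leq\rho(K)$.
\end{lemma}

\begin{proof}
Note that $\diam C=\diam\widetilde C\geq d>0$. Since $\Lambda$ is totally bounded and $C$ is bounded, there is a nonempty finite set $F\subseteq C$ with $\sigma_F\geq\sigma_C-\delta d/8$ on $\Lambda$. The convex weak$^*$ compact sets $\co(F)-K$ and $\frac d2B_{X^{**}}$ are disjoint. Separating them, we get $h\in S_{X^*}$ with
\[
\re h(c-z)\geq d/2\qquad(c\in F,\ z\in K).
\]
Given $f$ and $\lambda$ as in the statement, pick $c\in F$ with $\re f(c)\geq\sigma_C(f)-\delta d/8$. Every $z\in K$ satisfies $\re f(z)\leq\sigma_C(f)$ and $\|c-z\|\leq\diam C$. Therefore
\[
\re\,(f+\delta\lambda h)(c-z)\geq-\frac{\delta d}8+\frac{\delta d}2-\delta\rho(K)\diam C=\frac{\delta d}8.\qedhere
\]
\end{proof}

The second ingredient is the Banach-Mazur game for a subset $\mathcal G$ of a topological space. Two players alternately choose nonempty open sets $V_1\supseteq W_1\supseteq V_2\supseteq W_2\supseteq\cdots$, and the second player wins if $\bigcap_kW_k\subseteq\mathcal G$. By the Banach-Mazur-Oxtoby theorem \cite[Theorem~8.33]{Kechris}, $\mathcal G$ is residual if the second player has a winning strategy.

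\begin{proof}[Proof of Theorem~\ref{theo:main}]
Since $\re f$ attains its supremum on $\widetilde C$, (i) follows from (ii). Let $\mathcal G$ be the set of those $T\in\K(X,E)$ which satisfy (ii) for all $g\in\Gamma$ and all $u\neq0$. We use the notation of Section~\ref{sect:slices}. Write $\Gamma$ as an increasing union of compact sets $\Gamma_j$, and let $(e_m)$ be a dense sequence in $E$.

\emph{Step 1: dense open sets.} For a far index $i$ and $j,m\in\N$, let $U_{i,j,m}$ be the set of $T\in\K(X,E)$ such that
\[
\inf\Bigl\{(\sigma_C-\sigma_{K_i})(g+T^*u)\colon g\in\Gamma_j,\ \|u\|\leq j,\ |u(e_m)-1|\leq\rho(K_i)\Bigr\}>0.
\]
If there are no such pairs $(g,u)$, this is the whole space. Otherwise the infimum is a Lipschitz function of $T$. In both cases $U_{i,j,m}$ is open.

To see that it is dense, take $T\in\K(X,E)$ and $\delta>0$. The set $\Lambda=\Gamma_j+jT^*(B_{E^*})$ is relatively compact by Schauder's theorem. Let $h$ be given by Lemma~\ref{lem:push} for $K_i$, $\Lambda$ and $\delta$, and define
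\[
Sx=Tx+\delta h(x)e_m\qquad(x\in X).
\]
Then $\|S-T\|\leq\delta\|e_m\|$. Moreover $g+S^*u=(g+T^*u)+\delta u(e_m)h$, so $S\in U_{i,j,m}$.

For every nonzero $u\in E^*$ there is $m$ with $|u(e_m)-1|\leq\rho(K_i)$. Consequently, if $T\in\bigcap_{j,m}U_{i,j,m}$, then
\begin{equation}\label{eq:avoid}
\sigma_{K_i}(g+T^*u)<\sigma_C(g+T^*u)\qquad\text{for all }g\in\Gamma\text{ and }u\neq0.
\end{equation}

\emph{Step 2: the strategy.} During the game, the second player builds an increasing sequence of separable closed subspaces $Z_k$ of $X^*$, starting from the closed linear span $Z_0$ of $\Gamma$. When the first player has chosen $V_k$, the second one picks $T_k\in V_k$. Then she picks a separable closed subspace $Z_k$ containing
\begin{itemize}
\item $Z_{k-1}$ and $T_k^*(E^*)$, and
\item for each pair of near indices $i,i'\in J(Z_{k-1})$, a functional in $B_{X^*}$ whose value at $c_i-c_{i'}$ is $\|c_i-c_{i'}\|$.
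\end{itemize}
This is possible because $T_k^*$ is compact and $J(Z_{k-1})$ is countable by Lemma~\ref{lem:countable}. She lists the sets $U_{i,j,m}$ with $i\in J(Z_k)$ far and $j,m\in\N$, together with the whole space, in a sequence $(U^k_l)_{l\in\N}$, repetitions being allowed. Finally she plays
\[
W_k=V_k\cap\{T\colon\|T-T_k\|<1/k\}\cap\bigcap_{p,l\leq k}U^p_l,
\]
which is open and nonempty by Step 1.

\emph{Step 3: the strategy wins.} Let $T\in\bigcap_kW_k$ and put $Z=\overline{\bigcup_kZ_k}$. As $T_k\longrightarrow T$, the space $Z$ contains $\Gamma\cup T^*(E^*)$. By Lemma~\ref{lem:countable}, $J(Z)=\bigcup_kJ(Z_k)$. It follows that $Z$ is saturated, and that \eqref{eq:avoid} holds for every far index $i\in J(Z)$.

Let $f=g+T^*u$ with $g\in\Gamma$ and $u\neq0$, and let $z\in\widetilde C$ satisfy $\re f(z)=\sigma_C(f)$. Since $f\in Z$, inequality \eqref{eq:avoid} prevents $z$ from agreeing on $Z$ with a point of $K_i$ for any far $i\in J(Z)$. By Lemma~\ref{lem:alternative}, $z$ agrees on $Z$ with a point of $C$. Hence $T\in\mathcal G$.
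\end{proof}

Taking $C=B_X$ and $E=\KK$ gives the following.

\begin{corollary}\label{cor:translate}
Let $X$ have the RNP and let $\Gamma\subseteq X^*$ be $\sigma$-compact. Then the set $\{h\in X^*\colon\Gamma+h\subseteq\NA(X)\}$ is residual in $X^*$.
\end{corollary}

\subsection{An application: closed images and proximinal subspaces}

A \emph{support point} of a set $Q\subseteq E$ is a point of $Q$ at which $\re u$ attains its supremum on $Q$, for some nonzero $u\in E^*$. For a generic compact operator on a space with the RNP, passing from $T(B_X)$ to its closure adds no support points.

\begin{corollary}\label{cor:closed}
Let $X$ have the RNP and let $E$ be a separable Banach space. For a residual set of $T\in\K(X,E)$, every support point of $\overline{T(B_X)}$ belongs to $T(B_X)$. For every such $T$, every Banach space $Y$ and every $A\in\Lin(E,Y)$, the following hold.
\begin{enumerate}
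\item[\textup{(a)}] Each vector of norm $\|AT\|$ in $\overline{AT(B_X)}$ belongs to $AT(B_X)$. In particular, $AT\in\NA(X,Y)$.
\item[\textup{(b)}] If $A$ has finite rank, then $AT(B_X)$ is closed.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $T$ be as in Theorem~\ref{theo:main} for $C=B_X$ and $\Gamma=\{0\}$, and put $Q=\overline{T(B_X)}$. Suppose that $u\neq0$ supports $Q$ at $e$. Take $(x_n)\subseteq B_X$ with $Tx_n\longrightarrow e$, and let $z\in B_{X^{**}}$ be a weak$^*$ cluster point of $(x_n)$. Then $[T^*v](z)=v(e)$ for all $v\in E^*$, so $\re[T^*u](z)=\|T^*u\|$. By Theorem~\ref{theo:main}.(ii), some $x\in B_X$ satisfies $v(Tx)=v(e)$ for all $v\in E^*$. Thus $e=Tx$.

Since $Q$ is compact, $\overline{AT(B_X)}=A(Q)$, and this set contains a vector of norm $\|AT\|$. In (a) and (b) we may assume that $AT\neq0$.

(a) Let $e\in Q$ satisfy $\|Ae\|=\|AT\|$, and take $y^*\in S_{Y^*}$ with $y^*(Ae)=\|AT\|$. Then $A^*y^*$ is nonzero and supports $Q$ at $e$, so $e\in T(B_X)$.

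(b) We may suppose that $Y=A(E)$, so that $A^*$ is injective. Every boundary point $Ae$ of $A(Q)$, with $e\in Q$, is supported by some nonzero $y^*\in Y^*$. Then $A^*y^*$ supports $Q$ at $e$, and so $Ae\in AT(B_X)$. As $A(Q)$ is the convex hull of its boundary, $A(Q)=AT(B_X)$.
\end{proof}

This solves Singer's problem for spaces with the RNP.

\begin{corollary}\label{cor:prox}
Let $X$ have the RNP and let $n\in\N$ with $n\leq\dim X$. For a residual set of $T\in\Lin(X,\KK^n)$, the kernel of $T$ is a proximinal subspace of codimension $n$.
\end{corollary}

\begin{proof}
The surjective operators form a dense open subset of $\Lin(X,\KK^n)$. Apply Corollary~\ref{cor:closed}.(b), with $A$ the identity of $\KK^n$, and then Remark~\ref{rem:basic}.
\end{proof}

\subsection{An application: linear subspaces of norm attaining functionals}

We now turn to Godefroy's problem. The next statement applies, in particular, to subspaces $V$ of finite or countable dimension.

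\begin{corollary}\label{cor:lineable}
Let $X$ be an infinite-dimensional Banach space with the RNP. Let $V\subseteq\NA(X)$ be a $\sigma$-compact linear subspace and let $Z\subseteq X^*$ be a separable subspace. Then there is a linear subspace $W$ of dimension continuum such that
\[
V\subseteq W\subseteq\NA(X)\qquad\text{and}\qquad Z\subseteq\overline W.
\]
In particular, if $X^*$ is separable, then $\NA(X)$ contains a dense linear subspace of $X^*$.
\end{corollary}

\begin{proof}
We may assume that $Z$ is infinite-dimensional. For $g\in X^*$ and $k\in\N$, the set
\[
\bigl\{T\in\K(X,\ell_2)\colon\dist\bigl(g,T^*(\ell_2^*)\bigr)<1/k\bigr\}
\]
is open. It is also dense. Indeed, let $(e_m)$ be the usual basis of $\ell_2$ and let $P_m$ be the basis projections. Any compact $T$ is approximated by the operators $x\longmapsto P_mTx+\delta g(x)e_{m+1}$ with $m$ large and $\delta>0$ small, and $g$ lies in the range of their adjoints. Letting $g$ run through a countable dense subset of $Z$, we see that $Z\subseteq\overline{T^*(\ell_2^*)}$ for a residual set of $T$.

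Choose such a $T$ which also satisfies Theorem~\ref{theo:main} for $C=B_X$ and $\Gamma=V$, and put $W=V+T^*(\ell_2^*)$. An element $g+T^*u$ of $W$ attains its norm by the theorem if $u\neq0$, and by hypothesis if $u=0$. The space $T^*(\ell_2^*)$ is linearly isomorphic to an infinite-dimensional quotient of $\ell_2^*$ by a closed subspace, so it has dimension continuum. The same is then true of the separable space $W$.
\end{proof}

\begin{corollary}\label{cor:Read}
No Banach space of dimension at least two with the RNP admits a Read norm. In particular, neither $\ell_1$ nor James' space does. A real Banach space with an unconditional basis admits a Read norm if and only if it contains an isomorphic copy of $c_0$.
\end{corollary}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:prox} and Remark~\ref{rem:basic}, and separable dual spaces have the RNP. A space with an unconditional basis which does not contain $c_0$ is isomorphic to a separable dual space, by a classical theorem of James. Separable spaces containing $c_0$ have Read norms by \cite{KLMW}.
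\end{proof}

\section{Spaces without the Radon-Nikod\'ym property: the converse}\label{sect:negative}

By Corollary~\ref{cor:translate}, under the RNP a generic line of $X^*$ in any prescribed direction consists of norm attaining functionals. Without the RNP, the opposite can be arranged.

\begin{theorem}\label{theo:negative}
Let $X$ be a Banach space failing the RNP and let $g\in X^*\setminus\{0\}$.
\begin{enumerate}
\item[\textup{(i)}] There is an equivalent norm on $X$ such that, for every $f\in X^*$, the set $\{s\in\KK\colon f+sg\in\NA(X)\}$ has Lebesgue measure zero. If $\KK=\R$, this set is countable.
\item[\textup{(ii)}] There is an equivalent norm on $X$ for which $g\in\NA(X)$, but $\NA(X)$ contains no two-dimensional subspace through $g$.
\end{enumerate}
\end{theorem}

The closest earlier results are two. Bourgain \cite{Bou78} characterized the RNP through extreme points of weak$^*$ closures. Bourgain and Stegall showed that a separable non-dentable closed bounded convex set has a meager set of support functionals (see \cite[\S3.5]{Bourgin}). The additional device used here is to encode countably many partitions of a measure space in a single function $w$, which will play the role of $g$.

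We use the standard fact that a space $X$ has the RNP if and only if every operator $R\colon L_1[0,1]\longrightarrow X$ is \emph{representable}, that is, given by Bochner integration against a bounded measurable function \cite[Chapters III and V]{DU}. Lebesgue measure is denoted by $|\cdot|$.

\begin{lemma}\label{lem:code}
Let $X_1$ be a Banach space failing the RNP. Then there are $\eps>0$, a set $\Omega\subseteq[0,1]$ of positive measure, an operator $R\colon L_1(\Omega)\longrightarrow X_1$ and a measurable function $w\colon\Omega\longrightarrow[1,2]$ with the following property. For every $x$ in the range of $R$ and every $t\in\R$, there are $\gamma>0$ and $h\in S_{X_1^*}$ such that
\[
\re R^*h\geq\re h(x)+\eps\qquad\text{almost everywhere on }\{|w-t|<\gamma\}.
\]
\end{lemma}

\begin{proof}
Let $R\colon L_1[0,1]\longrightarrow X_1$ be non-representable. For a set $A$ of positive measure, put
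\[
\mathcal A(A)=\bigl\{R(\chi_B/|B|)\colon B\subseteq A,\ |B|>0\bigr\}.
\]
There are $\eps>0$ and a set $A_0$ of positive measure such that $\diam\mathcal A(A)>4\eps$ for all $A\subseteq A_0$ of positive measure. This is Rieffel's classical argument. If it failed, then for each $\eta>0$ exhaustion would give a countable partition of $[0,1]$, up to a null set, into sets $A$ with $\diam\mathcal A(A)\leq\eta$. So $R$ would be within $\eta$ of an operator represented by a countably valued function. This is impossible, because the representable operators form a closed subspace.

Let $(x_k)$ be dense in the range of $R$. Call a measurable set $P$ \emph{$k$-good} if there is $h\in S_{X_1^*}$ with $\re R^*h\geq\re h(x_k)+2\eps$ almost everywhere on $P$. Every $A\subseteq A_0$ of positive measure has a $k$-good subset of positive measure. Indeed, some element $R(\chi_B/|B|)$ of $\mathcal A(A)$ is at distance greater than $2\eps$ from $x_k$, so for a suitable $h\in S_{X_1^*}$ the mean of $\re R^*h$ over $B$ exceeds $\re h(x_k)+2\eps$.

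By exhaustion, there is a finite disjoint union $\Omega_k\subseteq A_0$ of $k$-good sets with $|A_0\setminus\Omega_k|<2^{-k-1}|A_0|$. Then $\Omega=\bigcap_{k\geq1}\Omega_k$ has positive measure, and for each $k$ it has a finite partition $\mathcal P_k$ into $k$-good sets. List the members of all these partitions as $(P_l)_{l\geq1}$ and define
\[
w=1+\sum_{l=1}^\infty3^{-l}\chi_{P_l}.
\]
If $\omega\in P_l$ and $\omega'\in\Omega\setminus P_l$, then $|w(\omega)-w(\omega')|\geq3^{-l}/2$. Hence for each $k$ there is $\gamma_k>0$ such that every set $\{|w-t|<\gamma_k\}$ lies in a single member of $\mathcal P_k$, and so is $k$-good.

Restrict $R$ to $L_1(\Omega)$. Given $x$ and $t$, choose $k$ with $\|x-x_k\|\leq\eps$ and take $\gamma=\gamma_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:negative}]
(i) The hyperplane $X_1=\ker g$ fails the RNP. Take $a\in X$ with $g(a)=1$. After a first renorming we may assume that $X=X_1\oplus_1\KK a$. Let $\eps$, $\Omega$, $R$ and $w$ be as in Lemma~\ref{lem:code}, and define $S\colon L_1(\Omega)\longrightarrow X$ by
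\[
S\varphi=R\varphi+\Bigl(\int_\Omega w\varphi\Bigr)a.
\]
Then $S^*g=w$. The set
\[
B=\overline{S(B_{L_1(\Omega)})+\tfrac\eps4B_X}
\]
is the unit ball of an equivalent norm, and $\sigma_B(f)=\|S^*f\|_\infty+\frac\eps4\|f\|$ for $f\in X^*$.

A convex function on $\KK$, regarded as $\R$ or $\R^2$, is differentiable outside a null set, and this set is countable if $\KK=\R$. So it suffices to prove the following claim: {\slshape if the function
\[
\psi(s)=\|S^*f+sw\|_\infty\qquad(s\in\KK)
\]
is differentiable at $0$, then $\re f$ does not attain its supremum on $B$.}

Identify $L_\infty(\Omega)$ with a space $C(\Delta)$ by the Gelfand representation. Put $F=S^*f$ and $M=\|F\|_\infty$. Differentiability forces $M>0$. Let $\Delta_0=\{p\in\Delta\colon|F(p)|=M\}$, and put $\theta(p)=\overline{F(p)}/M$ for $p\in\Delta_0$. For each such $p$,
\[
\psi(s)\geq\psi(0)+\re\bigl(s\,\theta(p)w(p)\bigr)\qquad(s\in\KK).
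\]
As $\psi$ has only one subgradient at $0$, the product $\theta w$ is constant on $\Delta_0$. Since $w>0$ and $|\theta|=1$, both factors are constant there, say $\theta=\theta_0$ and $w=t$.

Suppose that $\re f(x)=\sigma_B(f)$ for some $x\in B$. Choose $\varphi_n\in B_{L_1(\Omega)}$ and $y_n\in\frac\eps4B_X$ with $S\varphi_n+y_n\longrightarrow x$. Then $\re\int F\varphi_n\longrightarrow M$. After discarding finitely many terms, we also have
\begin{equation}\label{eq:close}
\|R\varphi_n-R\varphi_1\|\leq\|S\varphi_n-S\varphi_1\|\leq\tfrac34\eps\qquad(n\in\N).
\end{equation}
Let $\mu\in C(\Delta)^*$ be a weak$^*$ cluster point of $(\varphi_n)$. Then $\|\mu\|\leq1$ and $\re\int F\,d\mu=M$. The polar decomposition of $\mu$ therefore shows that $\mu=\theta_0\nu$ for a probability measure $\nu$ carried by $\Delta_0$.

Apply Lemma~\ref{lem:code} to $x_0=\overline{\theta_0}R\varphi_1$ and $t$, obtaining $\gamma$ and $h$. The function
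\[
(\gamma-|w-t|)^+\,\bigl(\re R^*h-\re h(x_0)-\eps\bigr)
\]
is nonnegative in $L_\infty(\Omega)$, hence on $\Delta$. So $\re R^*h\geq\re h(x_0)+\eps$ on $\Delta_0$. Integrating against $\nu$ and using \eqref{eq:close}, we obtain
\[
\eps\leq\re\Bigl[\overline{\theta_0}\Bigl(\int R^*h\,d\mu-h(R\varphi_1)\Bigr)\Bigr]\leq\sup_n\|R\varphi_n-R\varphi_1\|\leq\tfrac34\eps.
\]
This contradiction proves the claim.

(ii) Let $r=\sigma_B(g)$, and let $B'$ be the absolutely convex hull of $B\cup\{ra\}$. This set is closed, so it is the unit ball of an equivalent norm, and
\[
\sigma_{B'}(f)=\max\{\sigma_B(f),\,r|f(a)|\}\qquad(f\in X^*).
\]
In this norm $g$ attains its norm at $ra$. On the other hand, if $r|f(a)|<\sigma_B(f)$, then any maximizer of $\re f$ on $B'$ belongs to $B$.

A two-dimensional subspace through $g$ contains some $f_0\neq0$ with $f_0(a)=0$. For all small $s$, the functional $f=f_0+sg$ satisfies $r|f(a)|=r|s|<\sigma_B(f)$. By (i), for almost all these $s$ it does not attain its supremum on $B$, and hence not on $B'$ either.
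\end{proof}

We can now state the characterization announced in the introduction.

\begin{theorem}\label{theo:char}
For an infinite-dimensional Banach space $X$, the following assertions are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $X$ has the RNP.
\item[\textup{(b)}] In every equivalent norm, each finite-dimensional subspace contained in $\NA(X)$ extends to a subspace of dimension continuum contained in $\NA(X)$.
\item[\textup{(c)}] In every equivalent norm, each element of $\NA(X)$ belongs to a two-dimensional subspace contained in $\NA(X)$.
\item[\textup{(d)}] In every equivalent norm, $\NA(X)$ contains a translate of every compact subset of $X^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
The RNP is preserved by renorming. Hence (a)$\Rightarrow$(b) follows from Corollary~\ref{cor:lineable}, and (a)$\Rightarrow$(d) from Corollary~\ref{cor:translate}. The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) is Theorem~\ref{theo:negative}.(ii). For (d)$\Rightarrow$(a), use Theorem~\ref{theo:negative}.(i) and the compact set $\{sg\colon|s|\leq1\}$.
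\end{proof}

\section{Remarks and open questions}\label{sect:remarks}

In this section the scalars are real.

\subsection{Optimality of the results}

The Bourgain-Stegall principle produces strongly exposing functionals. This cannot be required in Corollary~\ref{cor:translate}, even in dimension two: on $X=\ell_\infty^2$, every translate of the line $\R\times\{0\}\subseteq X^*$ contains a functional with more than one maximizer on $B_X$. The following examples concern three other possible improvements.

\begin{example}
{\slshape The subspace $W$ of Corollary~\ref{cor:lineable} cannot in general be taken closed.}

The obstruction is the one found in \cite{BG}. Let $X$ be a Bourgain-Delbaen space with the RNP whose dual is isomorphic to $\ell_1$ \cite{BD}, and let $W\subseteq\NA(X)$ be a closed subspace. The canonical image of $B_X$ in $W^*$ is a norm separable subset of $B_{W^*}$ on which every element of $W$ attains its norm. By \cite{God87}, this forces $W^*$ to be separable. Every infinite-dimensional closed subspace of $\ell_1$ contains a copy of $\ell_1$, so $W$ is finite-dimensional.
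\end{example}

\begin{example}
{\slshape Corollary~\ref{cor:translate} fails for weakly compact sets $\Gamma$.}

Let $X=\ell_1$, let $(y_n)$ be dense in $S_{\ell_2}$, and put $\Gamma=\{(\langle u,y_n\rangle)_n\colon u\in B_{\ell_2}\}\subseteq\ell_\infty$. Suppose that $\Gamma+h\subseteq\NA(\ell_1)$ for some $h=(h_n)$ with $\|h\|<1/2$. The set
\[
D=\bigl\{u\in\ell_2\colon|\langle u,y_n\rangle|+|h_n|\leq1/2\text{ for all }n\bigr\}\subseteq B_{\ell_2}
\]
is the unit ball of an equivalent norm on $\ell_2$. If $u$ is on its boundary, one of the two sequences $(h_n\pm\langle u,y_n\rangle)_n$ has norm $1/2$, and it attains this norm at some coordinate. So one of the countably many inequalities defining $D$ is an equality at $u$; that is, the new norm has a countable James boundary. By a theorem of V.~Fonf \cite{Fonf}, an infinite-dimensional space with a countable James boundary contains $c_0$, which is absurd for $\ell_2$.
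\end{example}

\begin{example}
{\slshape In Theorem~\ref{theo:char}.(c) it is not enough to ask that $\NA(X)$ contain some two-dimensional subspace.}

As observed in \cite{KLMW}, the space $\ell_\infty(A)$ with $A$ uncountable has no Read norm, although it fails the RNP. Indeed, by a theorem of J.~Partington \cite{Partington}, each of its renormings contains $\ell_\infty$ isometrically. It therefore admits a norm one projection onto a copy of $\ell_\infty^2$, and Remark~\ref{rem:basic} applies to this projection.
\end{example}

\subsection{Read norms on separable spaces}

The last example is not separable, and Theorem~\ref{theo:negative} only excludes the two-dimensional subspaces through one given functional. So the following question is not settled here.

\begin{problem}
Does every separable Banach space failing the RNP admit a Read norm?
\end{problem}

By Corollary~\ref{cor:Read}, the answer is positive for spaces with an unconditional basis.

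\subsection{Dense subspaces}

The subspaces produced by Corollary~\ref{cor:lineable} are separable, which leaves the case of a non-separable dual open.

\begin{problem}
If $X$ has the RNP, does $\NA(X)$ contain a norm dense linear subspace of $X^*$? In particular, is this true for every renorming of $\ell_1$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BG} P.~Bandyopadhyay and G.~Godefroy, \emph{Linear structures in the set of norm-attaining functionals on a Banach space}, J. Convex Anal. \textbf{13} (2006), 489--497.

\bibitem{Bou77} J.~Bourgain, \emph{On dentability and the Bishop-Phelps property}, Israel J. Math. \textbf{28} (1977), 265--271.

\bibitem{Bou78} J.~Bourgain, \emph{A geometric characterization of the Radon-Nikod\'ym property in Banach spaces}, Compositio Math. \textbf{36} (1978), 3--6.

\bibitem{BD} J.~Bourgain and F.~Delbaen, \emph{A class of special $\mathcal L_\infty$ spaces}, Acta Math. \textbf{145} (1980), 155--176.

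\bibitem{Bourgin} R.~D.~Bourgin, \emph{Geometric Aspects of Convex Sets with the Radon-Nikod\'ym Property}, Lecture Notes in Math. 993, Springer, 1983.

\bibitem{CCJM} G.~Choi, Y.~S.~Choi, M.~Jung and M.~Mart\'in, \emph{On quasi norm attaining operators between Banach spaces}, arXiv:2004.11025.

\bibitem{DP} R.~Deville and A.~Proch\'azka, \emph{A parametric variational principle and residuality}, J. Funct. Anal. \textbf{256} (2009), 3568--3587.

\bibitem{DU} J.~Diestel and J.~J.~Uhl, Jr., \emph{Vector Measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

\bibitem{Fonf} V.~P.~Fonf, \emph{Polyhedral Banach spaces}, Math. Notes \textbf{30} (1981), 809--813.

\bibitem{GM} N.~Ghoussoub and B.~Maurey, \emph{$H_\delta$-embeddings in Hilbert space and optimization on $G_\delta$-sets}, Mem. Amer. Math. Soc. \textbf{62} (1986), no.~349.

\bibitem{God87} G.~Godefroy, \emph{Boundaries of a convex set and interpolation sets}, Math. Ann. \textbf{277} (1987), 173--184.

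\bibitem{God01} G.~Godefroy, \emph{The Banach space $c_0$}, Extracta Math. \textbf{16} (2001), 1--25.

\bibitem{Huff} R.~Huff, \emph{On non-density of norm-attaining operators}, Rev. Roumaine Math. Pures Appl. \textbf{25} (1980), 239--241.

\bibitem{KLMW} V.~Kadets, G.~L\'opez, M.~Mart\'in and D.~Werner, \emph{Equivalent norms with an extremely nonlineable set of norm attaining functionals}, J. Inst. Math. Jussieu \textbf{19} (2020), 259--279.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{Martin} M.~Mart\'in, \emph{A Banach space whose set of norm-attaining functionals is algebraically trivial}, J. Funct. Anal. \textbf{288} (2025).

\bibitem{Partington} J.~R.~Partington, \emph{Equivalent norms on spaces of bounded functions}, Israel J. Math. \textbf{35} (1980), 205--209.

\bibitem{Read} C.~J.~Read, \emph{Banach spaces with no proximinal subspaces of codimension 2}, Israel J. Math. \textbf{223} (2018), 493--504.

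\bibitem{Rmoutil} M.~Rmoutil, \emph{Norm-attaining functionals need not contain 2-dimensional subspaces}, J. Funct. Anal. \textbf{272} (2017), 918--928.

\bibitem{Singer} I.~Singer, \emph{The Theory of Best Approximation and Functional Analysis}, CBMS Regional Conf. Ser. in Appl. Math. 13, SIAM, 1974.

\bibitem{Stegall} C.~Stegall, \emph{Optimization of functions on certain subsets of Banach spaces}, Math. Ann. \textbf{236} (1978), 171--176.

\end{thebibliography}

\end{document}
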